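\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{tm}{Theorem}[subsection]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{pr}[tm]{Proposition}
\newtheorem{cor}[tm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[tm]{Definition}
\newtheorem{rmk}[tm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\BB}{\mathbb B}
\newcommand{\TT}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\pD}{{}^{\mathfrak p}\!D}
\newcommand{\ptau}{{}^{\mathfrak p}\!\tau}
\newcommand{\lorw}{\longrightarrow}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ke}{Ker}
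\DeclareMathOperator{\re}{Re}

\title{The perverse filtration over a Stein base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a Lefschetz theorem for the zero set of a general holomorphic function, and use it to describe the perverse filtration on every finite dimensional Stein space and on spaces quasi projective over a Stein base.
\end{abstract}

\tableofcontents

\section{Introduction}

In this paper we describe the middle perverse filtration on a Stein space, and more generally on a space quasi projective over a Stein base, by means of flags of analytic subsets. When the base is a point, this is the theorem of de Cataldo and Migliorini \cite{dCM}, who remark that their methods do not seem to reach beyond quasi projective varieties.

The full statements are in \S\ref{results}. Here is the simplest one. Let $Y$ be a Stein space of dimension $n$ with a complex analytic Whitney stratification $\Sigma$. Holomorphic functions $f_1,\dots,f_n$ on $Y$ define a flag
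\[
Y=Y_0\supseteq Y_{-1}\supseteq\dots\supseteq Y_{-n},\qquad Y_{-c}=\{f_1=\dots=f_c=0\}.
\]
We show that, for $(f_1,\dots,f_n)$ in a dense $G_\delta$ subset of $\cO(Y)^n$, the equality
\begin{equation}\label{1}
\im\{H^l(Y,\ptau_{\le -p}K)\to H^l(Y,K)\}=\ke\{H^l(Y,K)\to H^l(Y_{p+l-1},K)\}
\end{equation}
holds for every bounded complex $K$ whose cohomology sheaves are locally constant on the strata. The two sides define the perverse filtration $P$ and the shift of the flag filtration $F$. As in the algebraic case, the equality comes from an isomorphism in the filtered derived category,
\[
(R\Gamma(Y,K),P)\simeq (R\Gamma(Y,K),Dec(F)).
\]
Nothing is assumed at infinity: we need no compactification, no regularity of a boundary and no bound on growth. There may be infinitely many strata, and the stalks and the cohomology of $K$ may have infinite rank. The result applies, for example, to any domain of holomorphy, to any covering space of an affine variety, and to the perverse Leray filtration of any proper holomorphic map to a ball.

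The homological algebra of \cite{dCM} carries over unchanged. What is missing is its geometric input, Beilinson's form of the Lefschetz theorem \cite[Lemma 3.3]{Be}, which is proved by making a hyperplane transverse to the strata at infinity. A Stein space has no such strata. In fact, for a closed submanifold of $\C^m$, formula (\ref{1}) can fail on an open set of \emph{linear} flags (Proposition \ref{counter}). Our main task is thus to prove a Lefschetz theorem for general holomorphic functions (Theorem \ref{lef}).

By Baire's theorem, it is enough to kill one relative homology class of $(Y,\{f=0\})$ at a time, while changing $f$ very little on a given compact set. We first kill the class by adding to $\{f=0\}$ a large arrangement of distant hyperplanes. This is possible because the real blow-up of a complex $d$-fold along a dense arrangement has cohomological dimension $d$, instead of $2d$, for sheaves coming from the $d$-fold. We then absorb the hyperplanes $\{u=0\}$ one by one, replacing $f$ by $fu+tv$ with $t$ small. The obstruction to keeping the class dead lives on $\{f=u=0\}$, and it vanishes by the Lefschetz theorem for $v$ on that smaller space.

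The circle of ideas goes back to Beilinson \cite{Be}, Nori \cite{No} and Arapura \cite{Ar}. The theorem of \cite{dCM} was revisited by de Cataldo \cite{dC}. Rai and Shuddhodan \cite{RS} extended it to quasi-finite maps to projective space and made it an equivalence of functors over a base scheme. Gorinov and Kosolapov \cite{GK} removed quasi projectivity from Arapura's theorem on the ordinary Leray spectral sequence. These results are all algebraic. On the analytic side, the Lefschetz theorems of \cite{GM} concern quasi projective varieties or germs, or else replace the hyperplane by a neighborhood of it. For compact Stein domains with smooth boundary, Giroux and Pardon \cite{GP} construct Lefschetz fibrations by quantitative transversality, which we do not use. Two of our ingredients have known models. Blowing up a dense set of points of a surface is a classical construction of the Sierpi\'nski carpet. The behavior of vanishing cycles along the base locus of a general pencil, of which Lemma \ref{smooth} is a variant, is used for instance in \cite{MSS}.

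\section{Notation}

Complex spaces are reduced, Hausdorff, second countable and of finite dimension. A \emph{stratification} is a locally finite complex analytic Whitney stratification with connected strata. It has countably many strata. The inclusion of a stratum $S$ is denoted by $k_S$.

For a stratification $\Sigma$ of $Y$, let $D_Y^\Sigma$ be the derived category of bounded complexes of abelian sheaves whose cohomology sheaves are locally constant on the strata. The stalks need not be finitely generated. The union $D_Y$ of the $D^\Sigma_Y$ is the category of weakly constructible complexes. It is stable under tensor products, inverse images and proper direct images \cite{KS,MS,Sch}. We use the middle perversity \cite{BBD}: $K\in D_Y^\Sigma$ is in $\pD_Y^{\le0}$ if each $k_S^*K$ is in degrees $\le-\dim S$, and in $\pD_Y^{\ge0}$ if each $k_S^!K$ is in degrees $\ge-\dim S$.

All functors are derived, and pull-backs of coefficients are usually left out of the notation. For a locally closed embedding $h:Z\to Y$ we write $K_Z=h_!h^*K$ and $R\Gamma_ZK=h_*h^!K$. For $Z$ closed, $H(Y,Z;K)=H(Y,K_{Y-Z})$.

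A property holds for a \emph{general} point of a Fr\'echet space if it holds on a dense $G_\delta$ subset. By Baire's theorem, countably many such properties can be imposed at once.

\section{Holomorphic flags and their spectral sequences}

\subsection{The spaces}\label{setup}

We fix a complex space $X$ of dimension $n$ with a finite holomorphic map
\[
(\pi,\xi):X\lorw\C^m\times\PP^N,\qquad m\ge1,\ N\ge0,
\]
a stratification $\Sigma$ of $X$, and an open union of strata $Y\subseteq X$. Let $\xi_0,\dots,\xi_N$ be the coordinate sections of $\cL=\xi^*\cO(1)$. Let
\[
V=\cO(X)^{N+1},
\]
a separable Fr\'echet space for the topology of compact convergence. An element $(a_i)\in V$ defines the section $s=\sum a_i\xi_i$ of $\cL$, and we denote the element itself by $s$.

The open set $U_s=\{s\ne0\}$ is Stein, because $(\pi,\xi_0/s,\dots,\xi_N/s)$ is a finite map from it to an affine space. We call the embedding $Y\subseteq X$ \emph{Stein} if $Y\cap U_s$ is Stein for all $s\in V$. This holds if $Y$ is Stein, and also if $X-Y$ is empty or is the support of an effective Cartier divisor. There are three cases to keep in mind.

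\begin{enumerate}
\item[(a)] $Y=X$ is any Stein space, $N=0$ and $V=\cO(Y)$. A finite map $\pi$ exists by \cite{Na}.
\item[(b)] $X$ is closed in $B\times\PP^N$, with $B$ Stein. This is what we mean by $Y$ being quasi projective over a Stein base.
\item[(c)] $Y\subseteq\PP^N$ is an affine embedding of a quasi projective variety, $X$ is its closure and $\pi$ is constant. This is the setting of \cite{dCM}, and $Y\subseteq X$ is a Stein embedding.
\end{enumerate}

\subsection{Flags}

Given holomorphic sections $s_i$ of line bundles on $X$ and a finite set $I$ of indices, put $X_I=\{s_i=0,\ i\in I\}$ and $S_I=S\cap X_I$. The family $(s_i)$ is \emph{transverse} (to $\Sigma$) if, for every $I$ and every stratum $S$, the restriction of $(s_i)_{i\in I}$ to $S$ is transverse to the zero section.

\begin{defi}\label{good}
({\bf Good systems}) A system $(s_1,\dots,s_k)\in V^k$ is \emph{good} if it is transverse and if, for every stratum $S$, every $I$ and every $i\notin I$,
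\begin{equation}\label{L}
H_q(S_I,S_{I\cup\{i\}};\cA)=H^q(S_I,S_{I\cup\{i\}};\cA)=0\qquad\text{for } q<\dim S-|I|
\end{equation}
and for all local systems $\cA$ on $S$.
\end{defi}

Two systems $\mathbf s,\mathbf s'\in V^n$ define flags on $Y$:
\[
Y_{-c}=Y\cap\{s_1=\dots=s_c=0\},\qquad Z_{-c}=Y\cap\{s'_1=\dots=s'_c=0\}.
\]
We put $Y_i=Z_i=Y$ for $i\ge0$ and $Y_i=Z_i=\emptyset$ for $i<-n$.

\subsection{The filtrations $P$, $F$, $G$ and $\delta$}

We recall the construction of \cite[\S3]{dCM}, which applies as it stands to complex spaces. One represents $K\in D_Y^\Sigma$ by a filtered complex of injective type with $P^pK\simeq\ptau_{\le-p}K$, and sets
\[
F^pK=K_{Y-Y_{p-1}},\qquad G^pK=\Gamma_{Z_{-p}}K,\qquad \delta^pK=\sum_{i+j=p}F^iK\cap G^jK.
\]
Taking sections gives finite filtrations on $R\Gamma(Y,K)$ and $R\Gamma_c(Y,K)$, hence the perverse and the flag spectral sequences. The graded and multigraded pieces are obtained by applying $R\Gamma$ or $R\Gamma_c$ to those of $K$, which are computed from
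\begin{gather*}
Gr_P^bK={}^{\mathfrak p}\cH^{-b}(K)[b],\qquad Gr_F^iK=K_{Y_i-Y_{i-1}},\\
Gr_G^jK=R\Gamma_{Z_{-j}-Z_{-j-1}}K,\qquad Gr^a_\delta K=\bigoplus_{i+j=a}Gr_F^iGr_G^jK.
\end{gather*}
Deligne's shifted filtration of a filtered complex $(L,F)$ is $Dec(F)^pL^l=F^{p+l}L^l\cap d^{-1}F^{p+l+1}L^{l+1}$. It satisfies $Dec(F)^pH^l=F^{p+l}H^l$ and $E_r^{p,q}(Dec(F))=E_{r+1}^{2p+q,-p}(F)$ for $r\geq 1$. We use the following criterion.

\begin{pr}[{\cite[Proposition 5.6.1]{dCM}}]\label{formal}
Let $L$ be a bounded below complex of abelian groups with two finite filtrations $P$ and $F$. Suppose that $H^r(Gr_F^aGr_P^bL)=0$ whenever $r\ne a-b$. Then the identity of $L$ lifts to a natural isomorphism $(L,P)\simeq(L,Dec(F))$ in the filtered derived category $DF(Ab)$.
\end{pr}

\section{Results}\label{results}

We keep the notation of \S\ref{setup}. In each statement the flags are chosen once and for all, independently of $K\in D^\Sigma_Y$.

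\subsection{The results on a Stein space}

\begin{tm}\label{tmstein}
{\rm({\bf Perverse filtration on Stein spaces})}
Let $Y$ be Stein and let $\mathbf s=\mathbf s'\in V^n$ be general. For every $K\in D_Y^\Sigma$ there are natural isomorphisms in $DF(Ab)$
\[
(R\Gamma(Y,K),P)\simeq(R\Gamma(Y,K),Dec(F)),\qquad
(R\Gamma_c(Y,K),P)\simeq(R\Gamma_c(Y,K),Dec(G))
\]
lifting the identity. Hence the perverse spectral sequences are the shifted flag spectral sequences, and
\begin{align*}
P^pH^l(Y,K)&=\ke\{H^l(Y,K)\lorw H^l(Y_{p+l-1},K)\},\\
P^pH^l_c(Y,K)&=\im\{H^l_c(Y,R\Gamma_{Y_{-p-l}}K)\lorw H^l_c(Y,K)\}.
\end{align*}
\end{tm}

\subsection{The results over a Stein base}

\begin{tm}\label{tmtwo}
{\rm({\bf Two flags over a Stein base})}
Let $Y\subseteq X$ be a Stein embedding and let $(\mathbf s,\mathbf s')\in V^{2n}$ be general. For every $K\in D_Y^\Sigma$ there are natural isomorphisms in $DF(Ab)$
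\[
(R\Gamma(Y,K),P)\simeq(R\Gamma(Y,K),Dec(\delta)),\qquad
(R\Gamma_c(Y,K),P)\simeq(R\Gamma_c(Y,K),Dec(\delta))
\]
lifting the identity.
\end{tm}

\begin{cor}\label{leray}
{\rm({\bf Perverse Leray})}
In the situation of either theorem, let $f:Y'\to Y$ be a proper holomorphic map and let $C\in D_{Y'}$ satisfy $f_*C\in D_Y^\Sigma$. (If $Y=X$, such a $\Sigma$ always exists.) Then the perverse Leray spectral sequences for $H(Y',C)$ and $H_c(Y',C)$ are the shifted spectral sequences of the inverse image flags on $Y'$.
\end{cor}

\subsection{The Lefschetz theorem and its limits}

We prove Theorems \ref{tmstein} and \ref{tmtwo} for every good system. They therefore rest on the following result.

\begin{tm}\label{lef}
{\rm({\bf Lefschetz theorem for general holomorphic sections})}
For every $k$, the good systems form a dense $G_\delta$ subset of $V^k$. If $X$ is compact, every transverse system is good.
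\end{tm}

In case (c) of \S\ref{setup}, transversality holds on a Zariski dense open set of linear systems. We thus recover the descriptions of $P$ in \cite[Theorems 4.1.1, 4.1.2 and 4.2.1]{dCM}. In case (a), linear functions are not enough.

\begin{pr}\label{counter}
Let $\Delta$ be the unit disc. There are a closed holomorphic embedding of $Y=\C^*\times\Delta$ in $\C^7$ and a nonempty open set of affine linear flags for which {\rm(\ref{1})} fails with $K=\Z_Y[2]$.
\end{pr}

Linear flags do work after a change of embedding; see Theorem \ref{reembed}. Viewing the example inside $\C^7\subseteq\PP^7$ shows that, in the theorems above, $K$ must be constructible for a stratification of $X$, and not merely of $Y$.

\begin{rmk}
The good systems need not contain an open set. If $f$ is a nonconstant entire function on $\C^2$ having a zero, then $f(1-\epsilon f)$ has a disconnected zero set for all small $\epsilon\neq0$, so it is not good. Such functions are dense.
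\end{rmk}

\begin{rmk}
The theorems do not extend to all complex manifolds. Let $Y$ be a two-dimensional complex torus without curves, and take any two finite flags of closed analytic subsets. All but one of the $Gr_\delta^a\Z_Y$ have finite support, with stalks in degrees $0$, $3$ and $4$. So $\delta$ has a single jump on $H^1(Y,\Z)$ and on $H^2(Y,\Z)$, at the same index. This is incompatible with $P=Dec(\delta)$.
\end{rmk}

\section{Preparatory material}

\subsection{Vanishing on Stein spaces}

We use the analytic form of Artin's theorem, for weakly constructible complexes. See \cite[Corollary 6.1.2]{Sch} or \cite[Theorem 3.64]{MS}, and \cite[Theorem 10.3.8]{KS} for manifolds.

\begin{tm}\label{artin}
Let $U$ be a Stein space. If $Q\in\pD_U^{\le0}$, then $H^r(U,Q)=0$ for $r>0$. If $Q\in\pD_U^{\ge0}$, then $H^r_c(U,Q)=0$ for $r<0$.
\end{tm}

\subsection{Real blow-ups and semicontinuity}

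Let $s$ be a continuous section of a complex line bundle on a locally compact space $X$. The closed real half-lines through the origins of the fibers form a circle bundle on $X$. The \emph{real blow-up} $X(s)$ is its closed subset
\[
X(s)=\{(y,\rho)\mid s(y)\in\rho\}.
\]
It is proper over $X$. The fiber is a point where $s\ne0$ and an oriented circle where $s=0$. Let $\cE(s)$ be the direct image of $\Z$ under $X(s)\to X$. The formation of $\cE(s)$ commutes with arbitrary pull-backs, and there is a distinguished triangle
\begin{equation}\label{tri}
\Z\lorw\cE(s)\lorw\Z_{\{s=0\}}[-1]\stackrel{+}{\lorw}.
\end{equation}
We write $X(s_1,\dots,s_k)$ for the fiber product of the $X(s_i)$ over $X$. By the projection formula,
\[
H_c(X(s_1,\dots,s_k),Q)=H_c(X,Q\otimes\cE(s_1)\otimes\dots\otimes\cE(s_k)).
\]
These groups behave well as the sections vary, with no transversality assumption, because of the next lemma.

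\begin{lm}\label{cont}
Let $E$ be a locally compact space, $Q$ a bounded complex of sheaves on $E$, and $\Pi$ an open subset of a separable Fr\'echet space. Let $Z\subseteq E\times\Pi$ be closed, with fibers $Z_p\subseteq E$. For $\cN\subseteq\Pi$ open, let $Z_\cN$ be the closure of $\bigcup_{p\in\cN}Z_p$.
\begin{enumerate}
\item[(i)] If $\alpha\in H_c^r(Z_\cN,Q)$, then $\cN_\alpha=\{p\in\cN\mid\alpha|_{Z_p}=0\}$ is open.
\item[(ii)] Suppose that the groups $H^r_c(Z_\cN,Q)$ are countable. Then $\{p\mid H^r_c(Z_p,Q)=0\}$ is a $G_\delta$ set. It is dense if $\cN_\alpha\ne\emptyset$ for all $\cN$ in a basis of the topology and all $\alpha$.
\end{enumerate}
\end{lm}

\begin{proof}
Since $Z$ is closed, $Z_p=\bigcap_{\cN\ni p}Z_\cN$. Cohomology with compact supports commutes with filtered colimits of sheaves, so
\[
H_c^r(Z_p,Q)=\varinjlim_{\cN\ni p}H^r_c(Z_\cN,Q).
\]
This proves (i). It also shows that the set in (ii) is the intersection of the $G_\delta$ sets $\cN_\alpha\cup(\Pi-\cN)$, over all $\cN$ in a countable basis and all $\alpha$. Under the last hypothesis, restricting $\alpha$ to smaller basic open sets shows that $\cN_\alpha$ is dense in $\cN$. Baire's theorem concludes the proof.
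\end{proof}

For a stratum $S$ of our space $X$, with universal covering $\varpi:\widetilde S\to S$, put
\[
Q_S=k_{S!}\varpi_!\Z[\dim S]\in\pD_X^{\le0}.
\]
The countability hypothesis in (ii) holds when $E$ is a circle bundle over $X$ and $Q=Q_S$. Indeed, for $Z'\subseteq E$ closed, $H_c(Z',Q_S)$ is a shift of $H_c(Z'\times_X\widetilde S,\Z)$. This is the reduced \v Cech cohomology of a compact metrizable space, which is countable.

\subsection{Transversality}

The following facts are standard.

\begin{lm}\label{trans}
The transverse systems form a dense $G_\delta$ subset of $V^k$. If $(s_j)$ is a finite transverse family, $K\in D_X^\Sigma$ and $i\notin I$, then:
\begin{enumerate}
\item[(i)] $K_{X_I}[-|I|]\simeq R\Gamma_{X_I}K[|I|]$, and this functor of $K$ is $t$-exact;
\item[(ii)] for a local system $\cA$ on a stratum $S$, the formation of $k_{S*}\cA$ commutes with restriction to $X_I$;
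\item[(iii)] the natural map $K_{X_I}\otimes\cE(s_i)\to R\Gamma_{U_{s_i}}(K_{X_I})$ is an isomorphism.
\end{enumerate}
\end{lm}

\begin{proof}
Transversality along a compact subset of a stratum is an open condition. Since the $\xi_i$ generate $\cL$, Sard's theorem shows that almost every translate of a given system by constants is transverse.

Let $y\in X$ and $J=\{j\mid s_j(y)=0\}$. In local trivializations, $(s_j)_{j\in J}$ is a submersion on every stratum near $y$, by Whitney's condition (a). By Thom's isotopy lemma, a neighborhood of $y$ is a stratified topological product $\Delta^J\times X'$, with $X'$ open in $X_J$, in which the $s_j$ are the coordinates of a polydisc $\Delta^J$. The complex $K$ is then a pull-back from $X'$ \cite[Proposition 2.7.8]{KS}. In such a product the natural maps in (i)--(iii) are isomorphisms, and restriction to $X_I$ commutes with $k_S^*$ and $k_S^!$. It lowers the dimension of each stratum by $|I|$, which gives the $t$-exactness.
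\end{proof}

\begin{lm}\label{dev}
Let $(s_j)\in V^k$ be transverse, and fix $I$ and $i\notin I$.
\begin{enumerate}
\item[(i)] Condition {\rm(\ref{L})} holds for the stratum $S$ if and only if
\[
H^r_c(X,(Q_S)_{X_I}[-|I|]\otimes\cE(s_i))=0\qquad\text{for } r>0.
\]
\item[(ii)] Let $Q\in D_Y^\Sigma$, put $Q'=Q_{Y\cap X_I}[-|I|]$, and assume {\rm(\ref{L})} for the strata in the support of $Q$. If $Q\in\pD_Y^{\le0}$, then $H_c^r(Y,Q'\otimes\cE(s_i))=0$ for $r>0$. If $Q\in\pD_Y^{\ge0}$, then $H^r(Y,Q'_{Y\cap U_{s_i}})=0$ for $r<0$.
\end{enumerate}
\end{lm}

\begin{proof}
Let $d=\dim S-|I|$. The real blow-up $S_I(s_i)$ is an oriented $2d$-manifold with boundary. Lefschetz duality and excision give
\begin{equation}\label{dual}
H^r_c(S_I,\cA\otimes\cE(s_i))=H_{2d-r}(S_I,S_{I\cup\{i\}};\cA).
\end{equation}
So the vanishing in (i) says that the relative chain complex of the inverse image of $(S_I,S_{I\cup\{i\}})$ in $\widetilde S$ is exact in degrees $<d$. This is a complex of free $\Z[\pi_1S]$-modules. If it is exact in degrees $<d$, it is homotopy equivalent to a complex of projective modules in degrees $\ge d$, and (\ref{L}) follows for all $\cA$. The converse is the case $\cA=\varpi_!\Z$.

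For (ii), let $k_e$ be the inclusion in $Y$ of the union of its $e$-dimensional strata. If $Q\in\pD_Y^{\le0}$, it is a finite iterated extension of complexes $k_{e!}\cA[q]$, with $q\ge e$ and $\cA$ locally constant and zero outside the support of $Q$. For these, the claim follows from (\ref{dual}) and (\ref{L}). If $Q\in\pD_Y^{\ge0}$, it is likewise an extension of complexes $k_{e*}\cA[q]$ with $q\le e$. For these, Lemma \ref{trans}(ii) identifies the group in question with $\prod_S H^{r+q}(S_I,S_{I\cup\{i\}};\cA)$ shifted by $|I|$, that is, with
\[
\prod_{\dim S=e}H^{r+q-|I|}(S_I,S_{I\cup\{i\}};\cA).
\]
It vanishes for $r<0$ by (\ref{L}).
\end{proof}

\subsection{The key lemma on dense arrangements}

Let $\Omega=\{z\in\C\mid |z|>1\}$. For a countable dense subset $T\subseteq\Omega$, let $\cC_T$ be the direct image on $\C$ of the constant sheaf on the fiber product of all the real blow-ups $\C(z-a)$, $a\in T$. This space is proper over $\C$ and is the inverse limit of the finite fiber products. Hence cohomology with compact supports of $\cF\otimes\cC_T$ is the colimit of the corresponding groups for the finite subsets of $T$, and the same holds for tensor products of pull-backs of such complexes. There is a distinguished triangle
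\begin{equation}\label{triC}
\Z\lorw\cC_T\lorw\bigoplus_{a\in T}\Z_{\{a\}}[-1]\stackrel+\lorw.
\end{equation}

\begin{lm}\label{carpet}
Let $S$ be a complex manifold of pure dimension $d$. Let $(u_j)_{j\in J}$ be finitely many holomorphic functions on $S$, and let $T_j\subseteq\Omega$ be countable dense subsets. Assume that:
\begin{enumerate}
\item[(a)] the family of all the functions $u_j-a$, with $j\in J$ and $a\in T_j$, is transverse on $S$;
\item[(b)] at each $y\in S$, the $du_j$ with $u_j(y)\in\Omega$ span the cotangent space.
\end{enumerate}
Put $\cC_J=\bigotimes_{j\in J}u_j^*\cC_{T_j}$. Then $H_c^r(S,\cF\otimes\cC_J)=0$ for every sheaf $\cF$ on $S$ and every $r>d$.
\end{lm}

\begin{proof}
First let $S=\Omega$, with the single function $z$. By (\ref{triC}) the groups vanish for $r>2$. Thus $\cF\mapsto H_c^2(\Omega,\cF\otimes\cC_T)$ is right exact, and it commutes with direct sums. Every sheaf is a quotient of a sum of sheaves $\Z_D$, with $D\subseteq\Omega$ an open disc. Since $D$ meets $T$, the group $H^2_c(D,\cC_T)$ is a colimit of groups $H_c^2(-,\Z)$ of connected surfaces with nonempty boundary, so it is zero. This settles the first case.

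Next let $S=\Omega^d$, with the $d$ coordinate functions, and let $q:\Omega^d\to\Omega^{d-1}$ forget the last one. By base change and the first case, $q_!(\cF\otimes u_d^*\cC_{T_d})$ has cohomology sheaves in degrees $0$ and $1$ only. The projection formula and induction on $d$ give the result. Extension by zero gives it for open subsets of $\Omega^d$.

In general we use induction on $|J|$, for all $d$ at once. The assertion is local on $S$. Indeed, a class with compact support comes from a finite union of small open sets $U_1,\dots,U_k$, and $\cF_{U_1\cup\dots\cup U_k}$ has a finite filtration whose $i$-th quotient is the extension by zero of a sheaf on $U_i$. By (b), we may therefore assume that some $J_0\subseteq J$ with $|J_0|=d$ defines an open embedding $S\to\Omega^d$. If $J=J_0$ we are done. Otherwise pick $j\notin J_0$ and put $J'=J-\{j\}$. The triangle (\ref{triC}) gives an exact sequence
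\[
H^r_c(S,\cF\otimes\cC_{J'})\lorw H^r_c(S,\cF\otimes\cC_J)\lorw\bigoplus_{a\in T_j}H_c^{r-1}(\{u_j=a\},\cF\otimes\cC_{J'}).
\]
Conditions (a) and (b) hold for $J'$ on $S$ and on each of the $(d-1)$-dimensional manifolds $\{u_j=a\}$. The outer terms thus vanish for $r>d$.
\end{proof}

\begin{lm}\label{kill}
{\rm({\bf Killing a class with distant hyperplanes})}
Let $Q\in\pD^{\le0}_X\cap D_X^\Sigma$, let $s\in V$ be transverse to $\Sigma$, and let $\alpha\in H^r_c(X(s),Q)$ with $r>0$. Let $\BB\subseteq\C^m$ be a closed ball. There are affine functions $\ell_1,\dots,\ell_k$ on $\C^m$, without zeros on $\BB$, such that the family $u_i=\ell_i\circ\pi$ is transverse to $\Sigma$ and $\alpha$ pulls back to zero on $X(s,u_1,\dots,u_k)$.
\end{lm}

\begin{proof}
Since $\pi$ is proper, $M=\pi_*(Q\otimes\cE(s))$ lies in $D^{\Sigma'}_{\C^m}$ for some $\Sigma'$, and $\alpha\in H^r_c(\C^m,M)$. If $O\subseteq\C^m$ is a Stein open set, then so is $U_s\cap\pi^{-1}O$. Lemma \ref{trans}(iii) and Theorem \ref{artin} give
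\begin{equation}\label{vanM}
H^q(O,M)=H^q(U_s\cap\pi^{-1}O,Q)=0\qquad\text{for } q>0.
\end{equation}
This implies that $M\in\pD^{\le0}_{\C^m}$. To see it, let $b$ be a point of an $e$-dimensional stratum of $\Sigma'$, and let $z_1,\dots,z_e$ be affine functions giving coordinates centered at $b$ on that stratum. By the local product structure in the proof of Lemma \ref{trans}, the stalk at $b$ of $R\Gamma_{\{z_1\cdots z_e\ne0\}}M$ is $M_b\otimes R\Gamma((S^1)^e,\Z)$. By (\ref{vanM}) this stalk is in degrees $\le0$. So $M_b$ is in degrees $\le-e$.

Choose linear forms $\lambda_1,\dots,\lambda_{2m-1}$ on $\C^m$, any $m$ of them independent, with $|\lambda_j|\le1$ on $\BB$. The set $\BB'$ where at least $m$ of them have modulus $\le1$ is compact. At a point outside $\BB'$, at least $m$ of them take a value in $\Omega$, and these span the cotangent space.

Choose countable dense sets $T_j\subseteq\Omega$ so that the family $(\lambda_j-a)_{j,\,a\in T_j}$ is transverse to $\Sigma'$ and its pull-back by $\pi$ is transverse to $\Sigma$. By Sard's theorem, this holds almost surely if all the points are drawn independently from a positive probability density on $\Omega$. Put $\cC=\bigotimes_j\lambda_j^*\cC_{T_j}$. Apply Lemma \ref{carpet} to $S'-\BB'$, for each stratum $S'$ of $\Sigma'$, and to the cohomology sheaves of $M$. Since $M|_{S'}$ is in degrees $\le-\dim S'$, we obtain
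\[
H^r_c(\C^m-\BB',M\otimes\cC)=0.
\]

The restriction map $H^r_c(\C^m,M)\to H^r(\BB',M)$ factors through $H^r(\C^m,M)$, which is zero by (\ref{vanM}). So $\alpha$ comes from $H^r_c(\C^m-\BB',M)$, and therefore it vanishes in $H^r_c(\C^m,M\otimes\cC)$. This group is a colimit over the finite subfamilies of $(\lambda_j-a)$, so $\alpha$ vanishes already for one of them.
\end{proof}

\subsection{The key lemma on smoothing}\label{secsmooth}

We compare a reducible divisor $\{su=0\}$ with its deformations $\{su+tv=0\}$, for real $t>0$, in the universal case. Let $\TT$ be the total space of $\cO(1)\oplus\cO\oplus\cO(1)$ over $\PP^N$, with tautological sections $x,y,z$. On $\TT\times[0,\infty)$ put
\[
g=xy+tz,\qquad \cG=R\Gamma_{\{g\ne0\}}\Z,
\]
and let $\cG_0$ be the restriction of $\cG$ to $\TT\times\{0\}$. Adjunction gives maps
\begin{equation}\label{maps}
\cE(g)\lorw\cG,\qquad\qquad \cG_0\lorw R\Gamma_{\{xy\ne0\}}\Z_\TT=\cE(x)\otimes\cE(y).
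\end{equation}

\begin{lm}\label{smooth}
The first map in {\rm(\ref{maps})} is an isomorphism where $t>0$. The second fits into a distinguished triangle
\[
\cE(z)_{\{x=y=0\}}[-2]\lorw\cG_0\lorw\cE(x)\otimes\cE(y)\stackrel+\lorw.
\]
The composite $\cE(xy)\to\cG_0\to\cE(x)\otimes\cE(y)$ is the pull-back by the map $\TT(x,y)\to\TT(xy)$ that multiplies half-lines.
\end{lm}

\begin{proof}
A map to $R\Gamma_{\{xy\neq0\}}\Z$ is determined by its restriction to $\{xy\ne0\}$. This proves the last assertion. Where $(x,y,t)\ne0$, the section $g$ is transverse to zero along the slices $\TT\times\{t\}$, so both maps in (\ref{maps}) are isomorphisms there. It remains to identify the complex $C$ in the triangle $C\to\cG_0\to\cE(x)\otimes\cE(y)\to$. It is supported on $\{x=y=0\}$.

Where $z\ne0$, use the function $x'=x/z$, so that $g/z=x'y+t$. On this open set everything is pulled back from the half-space $\mathbb H=\C^2\times[0,\infty)$ with coordinates $(x',y,t)$. Hence $C$ is constant along $\{x=y=0,\ z\neq0\}$. By weighted homogeneity its stalk is $R\Gamma(O,\partial O;\Z)$, where
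\[
O=\mathbb H-A,\qquad A=\{x'y+t=0\}.
\]
The set $A\cong\{x'y\in\R_{\le0}\}\subseteq\C^2$ is the open cone over the closed annulus
\[
\{(e^{i\theta}\cos\phi,\,-e^{-i\theta}\sin\phi)\mid 0\le\phi\le\pi/2\}.
\]
So its Borel--Moore homology is $\Z$, in degree $2$. That of $\mathbb H$ is zero. Lefschetz duality on the $5$-manifold $O$ gives
\[
H^q(O,\partial O)=H^{BM}_{5-q}(O)=H^{BM}_{4-q}(A).
\]
Thus $C\simeq\Z_{\{x=y=0\}}[-2]$ where $z\ne0$.

Let $i:\PP^N\to\TT$ be the zero section and $p:\TT\to\PP^N$ the projection. We claim that $i^!C=0$. We have $i^!R\Gamma_{\{xy\ne0\}}\Z=0$ and $(i\times\mathrm{id})^!\cG=0$, because $xy$ and $g$ vanish on the zero section. The set $\{g\neq0\}$ is invariant under the action $(x,y,z,t)\mapsto(\mu x,\mu y,\mu^2z,t)$ of $\mu\in\R_{>0}$. After the homeomorphism $z\mapsto z/|z|^{1/2}$, for a hermitian metric, this action is scalar multiplication. For conic complexes on a vector bundle, $i^!=p_!$ \cite[Proposition 3.7.5]{KS}. Therefore
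\[
i^!\cG_0=p_!\cG_0=\big((p\times\mathrm{id})_!\cG\big)|_{t=0}=\big((i\times\mathrm{id})^!\cG\big)|_{t=0}=0,
\]
which proves the claim. It follows that $C$ is the direct image of $\Z[-2]$ from $\{x=y=0,\ z\ne0\}$, and this is $\cE(z)_{\{x=y=0\}}[-2]$.
\end{proof}

\section{Proof of the results}

\subsection{The vanishing for one general section}

\begin{pr}\label{one}
Let $Q\in\pD_X^{\le0}$. For general $s\in V$, we have $H^r_c(X,Q\otimes\cE(s))=0$ for all $r>0$.
\end{pr}

\begin{proof}
We use induction on the dimension $d$ of the support of $Q$, for all stratifications at once. There is nothing to prove if the support is empty.

\smallskip\noindent
\emph{Step 1: reduction to one class.}
By Lemmas \ref{trans} and \ref{dev}, with $I=\emptyset$, it is enough to treat the countably many complexes $Q_S$, where $S$ runs over the strata in the support of $Q$ for a suitable stratification. Fix such an $S$ and fix $r>0$.

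The topology of $V$ has a basis of convex sets of the form
\[
\cN=\{(a_i)\mid \sup\nolimits_L|a_i-a_i^0|<\epsilon\text{ for all }i\},\qquad L\subseteq X\text{ compact}.
\]
Let $X(\cN)$ be the closure of $\bigcup_{s\in\cN}X(s)$ in the circle bundle of $\cL$. By Lemma \ref{cont}(ii), it suffices to show that a given class $\alpha\in H^r_c(X(\cN),Q_S)$ restricts to zero on $X(s)$ for some $s\in\cN$.

There is a relatively compact open set $W\subseteq X$ such that $\alpha$ is \emph{supported over $W$}, by which we mean that it comes from $H^r_c(X(\cN)|_W,Q_S)$. Fix a closed ball $\BB\subseteq\C^m$ containing $\pi(L\cup W)$.

\smallskip\noindent
\emph{Step 2: absorbing one hyperplane.} We prove the following claim.

\begin{quote}
Let $R\in\pD_X^{\le0}$ have support of dimension $\le d$, and let $\beta\in H_c^r(X(\cN),R)$ be supported over $W$. Let $s\in\cN$, and let $u=\ell\circ\pi$ with $\ell$ affine and without zeros on $\BB$. If $\beta$ pulls back to zero on $X(s,u)$, then it restricts to zero on $X(s')$ for some $s'\in\cN$.
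\end{quote}

By Lemma \ref{cont}(i), the hypothesis is an open condition on $(s,\ell)$. After adding small constants, we may thus assume that $(s,u)$ is transverse to a stratification for $R$. Then $R_{\{s=u=0\}}[-2]$ is in $\pD_X^{\le0}$ and has support of dimension $\le d-2$. By induction there is $v\in V$ with
\begin{equation}\label{obs}
H^r_c(X,R_{\{s=u=0\}}[-2]\otimes\cE(v))=0.
\end{equation}

The function $\ell$ has a logarithm on a ball slightly larger than $\BB$. Let $h$ be a Taylor polynomial of this logarithm, and replace $u$ by $(\ell e^{-h})\circ\pi$. This changes neither the zero set of $u$ nor, up to isomorphism over $X(s)$, the space $X(s,u)$. If $h$ has large degree, then $|u-1|<1$ on $W$ and $su\in\cN$.

There are now two maps $X(s,u)\to X(\cN)$ over $X$: the projection to $X(s)$, and the multiplication map to $X(su)$. They are homotopic over $W$. Indeed, $X(s,u)$ and $X(s)$ agree over $W$, and for $0\le\tau\le1$ the function $u_\tau=1+\tau(u-1)$ has no zeros on $W$. Multiplication by $u_\tau$ sends $X(s)|_W$ to $X(su_\tau)|_W$, and $su_\tau\in\cN$ by convexity. This homotopy is proper and commutes with the projections to $W$. Since $\beta$ is supported over $W$, its two pull-backs coincide. So
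\begin{equation}\label{dead}
\beta|_{X(su)}\text{ pulls back to zero under the multiplication map }X(s,u)\to X(su).
\end{equation}

Choose $\eta>0$ such that $s_t=su+tv$ is in $\cN$ for $0\le t\le\eta$. In the notation of \S\ref{secsmooth}, let
\[
\gamma=(s,u,v,t):X\times[0,\eta]\lorw\TT\times[0,\infty).
\]
The real blow-up of $X\times[0,\eta]$ along $\gamma^*g$ is the family of the $X(s_t)$, and it maps properly to $X(\cN)$. Pulling $\beta$ back and applying $\cE(g)\to\cG$, we get a class in $H^r_c(X\times[0,\eta],R\otimes\gamma^*\cG)$. Let $\beta_t$ be its restriction to $X\times\{t\}$. By Lemma \ref{smooth}, $\beta_t$ is identified with $\beta|_{X(s_t)}$ for $t>0$. For $t=0$, the same lemma gives an exact sequence
\[
H^r_c(X,R_{\{s=u=0\}}[-2]\otimes\cE(v))\lorw H^r_c(X,R\otimes\gamma^*\cG_0)\lorw H^r_c(X(s,u),R).
\]
The first group is zero by (\ref{obs}), and $\beta_0$ maps to zero in the last group by (\ref{dead}). Hence $\beta_0=0$. By base change, the $\beta_t$ are the germs of a section of the sheaf $\cH^r(\mathrm{pr}_!(R\otimes\gamma^*\cG))$ on $[0,\eta]$. So $\beta_t=0$ for small $t>0$, and $s'=s_t$ proves the claim.

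\smallskip\noindent
\emph{Step 3: conclusion.}
Choose a transverse $s\in\cN$. Lemma \ref{kill} gives $u_1,\dots,u_k$ such that $\alpha$ pulls back to zero on $X(s,u_1,\dots,u_k)$. If $k\geq1$, put
\[
R=Q_S\otimes\cE(u_1)\otimes\dots\otimes\cE(u_{k-1}).
\]
By (\ref{tri}), $R$ is an iterated extension of the complexes $(Q_S)_{\{u_i=0,\ i\in I\}}[-|I|]$. Since the $u_i$ are transverse, $R\in\pD_X^{\le0}$. Apply Step 2 to $u=u_k$ and to the image $\beta$ of $\alpha$ in $H^r_c(X(\cN),R)$. We find $s'\in\cN$ such that $\alpha$ pulls back to zero on $X(s',u_1,\dots,u_{k-1})$. After $k$ such steps we reach an element of $\cN$ on whose real blow-up $\alpha$ vanishes, as Step 1 requires.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lef}]
Fix $S$, $I$, $i\notin I$ and $r>0$, and consider the systems in $V^k$ with
\[
H^r_c(X,(Q_S)_{X_I}[-|I|]\otimes\cE(s_i))=0.
\]
They form a $G_\delta$ set, by Lemma \ref{cont}(ii) applied to the closed sets $X(s_i)|_{X_I}$. This set is dense: for a transverse system, $(Q_S)_{X_I}[-|I|]$ is in $\pD^{\le0}_X$, and Proposition \ref{one} gives the vanishing after an arbitrarily small change of $s_i$ alone. By Lemma \ref{dev}(i), the good systems are exactly the transverse systems lying in all these sets. So they form a dense $G_\delta$ set.

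If $X$ is compact and the system is transverse, the displayed group is $H^r(U_{s_i},(Q_S)_{X_I}[-|I|])$ by Lemma \ref{trans}(iii). It vanishes by Theorem \ref{artin}.
\end{proof}

\subsection{Proofs of Theorems \ref{tmstein} and \ref{tmtwo}}

With Theorem \ref{lef} in hand, we can follow the pattern of \cite[\S6]{dCM}.

\begin{lm}\label{cell}
Let $Q\in D_Y^\Sigma$ be perverse.
\begin{enumerate}
\item[(i)] If $Y$ is Stein and $\mathbf s=\mathbf s'\in V^n$ is good, then $H^r(Y,Gr_F^aQ)=H^r_c(Y,Gr^a_GQ)=0$ for $r\ne a$.
\item[(ii)] If $Y\subseteq X$ is a Stein embedding and $(\mathbf s,\mathbf s')\in V^{2n}$ is good, then $H^r(Y,Gr_\delta^aQ)=H^r_c(Y,Gr^a_\delta Q)=0$ for $r\ne a$.
\end{enumerate}
\end{lm}

\begin{proof}
All subsets of $X$ are understood to be intersected with $Y$. We let $s_{n+1}$ and $s'_{n+1}$ stand for the constant function $1$.

(i) Let $0\le c\le n$, $Q'=Q_{Y_{-c}}[-c]$ and $s=s'=s_{c+1}$. Put $M_!=Q'_{U_s}$ and $M_*=Q'\otimes\cE(s')$. There are distinguished triangles
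\begin{equation}\label{two}
Q'_{\{s=0\}}[-1]\lorw M_!\lorw Q'\stackrel+\lorw,\qquad Q'\lorw M_*\lorw Q'_{\{s'=0\}}[-1]\stackrel+\lorw.
\end{equation}
By Lemma \ref{trans}, their outer terms are perverse, hence so are $M_!$ and $M_*$. By the same lemma, $Gr_F^{-c}Q=M_![c]$ and $Gr_G^cQ=M_*[-c]$. We must show that $H^r(Y,M_!)$ and $H^r_c(Y,M_*)$ vanish for $r\ne0$. If $c=n$, both complexes are sheaves on a discrete set and this is clear. If $c<n$, Theorem \ref{artin} gives $H^{>0}(Y,M_!)=H_c^{<0}(Y,M_*)=0$, and Lemma \ref{dev}(ii) gives $H^{<0}(Y,M_!)=H_c^{>0}(Y,M_*)=0$.

(ii) Let $0\le c,e\le n$, $Q'=Q_{Y_{-c}\cap Z_{-e}}[-c-e]$, $s=s_{c+1}$ and $s'=s'_{e+1}$. Define the perverse sheaves $M_!$ and $M_*$ as before. Lemma \ref{trans} and the first triangle in (\ref{two}) give $Gr_F^{-c}Gr_G^eQ=M[c-e]$, where
\[
M=(M_*)_{U_s}=M_!\otimes\cE(s')=R\Gamma_{U_{s'}}M_!.
\]
We must show that $H^r(Y,M)$ and $H^r_c(Y,M)$ vanish for $r\neq0$. If $c+e\ge n$, then $M=Q'$ is a sheaf on a discrete set. Assume $c+e<n$. By Theorem \ref{artin},
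\[
H^r(Y,M)=H^r(Y\cap U_{s'},M_!)=0\ \ (r>0),\qquad H^r_c(Y,M)=H^r_c(Y\cap U_s,M_*)=0\ \ (r<0).
\]
Apply $(-)_{U_s}$ to the second triangle in (\ref{two}). Lemma \ref{dev}(ii) applies to both outer terms, and gives $H^r(Y,M)=0$ for $r<0$. Tensoring the first triangle with $\cE(s')$ gives, in the same way, $H^r_c(Y,M)=0$ for $r>0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{tmstein} and \ref{tmtwo} and of Corollary \ref{leray}]
A general system is good by Theorem \ref{lef}. Apply Lemma \ref{cell} to $Q={}^{\mathfrak p}\cH^{-b}(K)$. Since $Gr_P^bK=Q[b]$, we obtain the hypothesis of Proposition \ref{formal} for each of the four bifiltered complexes concerned. The two theorems follow. For the corollary, $f_*=f_!$ commutes with the functors $(-)_Z$ and $R\Gamma_Z$, by base change. It therefore carries the filtrations of $C$ defined by the inverse image flags to the flag filtrations of $f_*C$.
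\end{proof}

\subsection{Proof of Proposition \ref{counter}}

We use the classical device of lacunary series to construct a proper map. Write
\[
Y=\{(x,y,w)\mid x^2+y^2=1,\ |w|<1\}.
\]
Choose a Cantor set $E\subseteq[0,\frac12]$ and a continuous surjection $(\eta_0,\eta_1):E\to\overline\Delta{}^2$. Let $\eta_k$ stand for $\eta_0$ or $\eta_1$ according to the parity of $k$. The closed set $E+i\R$ has no interior, and its complement in the Riemann sphere is connected and locally connected. By Arakelian's theorem \cite{RR}, every continuous function on it is a uniform limit of entire functions.

Give $\C^2$ the maximum norm and put $n_0=1$. For $k\geq1$ choose, in this order, a number $R_k$, an entire function $h_k$ and an integer $n_k>n_{k-1}$ such that, with $\sigma_k=R_k(e^{h_k},e^{-h_k})$,
\begin{gather*}
R_k\ge 2k+2\sum_{j<k}\sup_{|x|\le k}|\sigma_j(x)|,\qquad\quad 2^{-n_k/n_{k-1}}\sup_{|x|\le k}|\sigma_k(x)|\le2^{-k},\\
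2R_k\,\big|\sinh\big(h_k(x)-\eta_k(\re x)\big)\big|\le2^{-k}\quad\text{for }x\in E+i\R.
\end{gather*}
If $|x|\le j$ and $|w|^{n_{j-1}}\le\frac12$, then $|w^{n_j}\sigma_j(x)|\le2^{-j}$. So the two series
\[
\Phi_\nu=(\Phi_\nu',\Phi_\nu'')=\sum_{k\equiv\nu\ (2)}w^{n_k}\sigma_k(x),\qquad\nu=0,1,
\]
are holomorphic on $Y$. Suppose that $x$ stays bounded and $|w|\to1$, and let $k$ be the largest index with $|w|^{n_k}\ge\frac12$. Then $k\to\infty$. The series containing the $k$-th term does not contain the $(k+1)$-st, and $|\sigma_k|\ge R_k$. Its sum therefore has norm at least $k-1$ once $k\geq|x|$. Hence $(x,y,w,\Phi_0,\Phi_1)$ is a closed embedding of $Y$ in $\C^7$.

The equations
\[
1+x+c_1x+c_2y+c_3w+\sum_{\nu=0,1}b_\nu\big(e^{-\theta_\nu}\Phi'_\nu-e^{\theta_\nu}\Phi''_\nu\big)=0,
\]
with $|c_i|<\frac1{10}$, $0<|b_\nu|<\frac1{10}$ and $|\theta_\nu|<1$, define a nonempty open set of hyperplanes. Given one of them, pick $a\in E$ with $\eta_\nu(a)=\theta_\nu$ for both $\nu$. Where $\re x=a$, we have $|1+x|\ge\max(1,|x|)$, while the other terms add up to at most $\frac12\max(1,|x|)$ in modulus. So the hyperplane section $Y_{-1}$ lies in $\{\re x\ne a\}$.

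Each of the two components of this open set is the product of $\Delta$ and a double cover of a half-plane branched at one point, so it is contractible. Thus $H^1(Y,\Z)=\Z$ restricts to zero on $Y_{-1}$. For $K=\Z_Y[2]$, $l=-1$ and $p=1$, the left side of (\ref{1}) is $0$ and the right side is $\Z$. \qed

\section{Applications}

In this section $Y=X$ is a Stein space of dimension $n$, with a stratification $\Sigma$, and $V=\cO(Y)$.

\subsection{The basic lemma and the standard filtration}

The case $c=0$ of the proof of Lemma \ref{cell}(i) uses only one function. It gives the analytic form of Beilinson's lemma.

\begin{tm}\label{basic}
Let $H\subseteq Y$ be the zero set of a general holomorphic function. Then $H^r(Y,H;Q)=0$ for every $r\ne0$ and every perverse $Q\in D^\Sigma_Y$.
\end{tm}

For example, if $Y$ has pure dimension $n$, the restriction $I\!H^r(Y)\to I\!H^r(H)$ is bijective for $r<n-1$ and injective for $r=n-1$. As in \cite{No,Ar}, the theorem also yields a description of the standard filtration $\tau^pK=\tau_{\le-p}K$, by a flag in special position.

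\begin{tm}
There are closed analytic subsets $Y=Y^n\supseteq\dots\supseteq Y^0\supseteq Y^{-1}=\emptyset$, with $\dim Y^i\le i$, such that the filtration $F^aK=K_{Y-Y^{a-1}}$ satisfies
\[
(R\Gamma(Y,K),\tau)\simeq(R\Gamma(Y,K),Dec(F))\qquad\text{for all }K\in D_Y^\Sigma.
\]
\end{tm}

\begin{proof}
Given $Y^i$ with $i\geq1$, stratify it compatibly with $\Sigma$. By Cartan's Theorem B, there is $h\in\cO(Y^i)$ that vanishes on the strata of dimension $<i$ and is not identically zero on any other stratum. Extension by zero from $\{h\ne0\}$ is $t$-exact, because the inclusion is a Stein open embedding \cite{MS,Sch}. So $\cF_{\{h\ne0\}}[i]$ is perverse on $Y^i$ for every sheaf $\cF\in D_Y^\Sigma$, and it is constructible for a stratification independent of $\cF$. Put $Y^{i-1}=\{hf=0\}$, with $f\in\cO(Y^i)$ general. Theorem \ref{basic} gives $H^r(Y^i,Y^{i-1};\cF)=0$ for $r\ne i$. The same vanishing is clear for $i=0$. Now apply Proposition \ref{formal}.
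\end{proof}

\subsection{Linear flags}

Although the literal analogue of the affine theorem of \cite{dCM} fails for some embeddings, it holds once $n$ coordinates are added.

\begin{tm}\label{reembed}
Let $Y\subseteq\C^m$ be a closed analytic subset and let $\psi\in\cO(Y)^n$ be general. Embed $Y$ in $\C^{m+n}$ as the graph of $\psi$. Then the conclusions of Theorem \ref{tmstein} hold for the flag cut out by a general system of $n$ affine linear functions on $\C^{m+n}$.
\end{tm}

\begin{proof}
Such a system restricts to $\ell+A\psi$ on $Y$, where $\ell:\C^m\to\C^n$ is affine and $A$ is an $n\times n$ matrix. By Theorem \ref{lef}, the triples $(\psi,\ell,A)$ for which $\ell+A\psi$ is good form a $G_\delta$ set. This set is dense, because $\psi\mapsto\ell+A\psi$ is a homeomorphism of $\cO(Y)^n$ when $A$ is invertible. By the Kuratowski--Ulam theorem \cite[Chapter 15]{Ox}, its fiber over a general $\psi$ is a dense $G_\delta$ set.
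\end{proof}

\end{document}
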